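# Primary and Secondary Flavor Invariants of the Seesaw Model with Three Generations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ring of lepton flavor invariants of the three-generation seesaw model is shown to be a free module of rank 2,807,936 over a polynomial ring in 21 invariants. Their degrees are exactly those in the denominator of the known Hilbert series, and no decomposition of smaller rank exists. The 21 invariants can be taken to be general linear combinations of products of traces. They cannot all be single traces.

## I. Introduction

Physical quantities in the seesaw model do not depend on the flavor basis, so it is natural to express them through invariant polynomials in the mass matrices. Jenkins and Manohar [1] studied the ring of these polynomials. For quarks, every invariant is uniquely $p_1+Ip_2$, where $I$ is the Jarlskog determinant and $p_{1,2}$ are polynomials in ten traces. For the three-generation seesaw model, they left open both the Hilbert series and the structure of the ring.

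The series was later computed by Hanany, Jenkins, Manohar and Torri [2]. All invariants have even degree, and we call half the degree the *weight*. With $t$ counting weight,

$$H(t)=\frac{c(t)}{(1-t)^3(1-t^2)^4(1-t^3)^4(1-t^4)^2(1-t^5)^2(1-t^6)^3(1-t^7)^2(1-t^8)}.\tag{1}$$

Here $c(t)=\sum_{j=0}^{57}c_jt^j$ with $c_j=c_{57-j}$, and $c_0,\dots,c_{28}$ are

1, 0, 1, 5, 9, 22, 61, 126, 273, 552, 1038, 1880, 3293, 5441, 8712, 13417, 19867, 28414, 39351, 52604, 68220, 85783, 104588, 123852, 142559, 159328, 173201, 183138, 188232.

Thus $c(1)=2{,}807{,}936$.

Generators have been constructed for the low-energy theory [3] and for two singlet neutrinos [4]. The closest work to ours is by Grojean, Kley, Leflot and Yao [5]. They confirmed Eq. (1), found 459 generators by a computer search through degree 26, and selected 21 algebraically independent ones.

It is customary to read the denominator of a Hilbert series as a list of primary invariants, and the numerator as a list of secondary invariants [1,6]. This reading does not follow from the series, nor from algebraic independence. To our knowledge, it has not been justified for Eq. (1). We prove it here.

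**Theorem.** Let $(d_1,\dots,d_{21})=(1^3,2^4,3^4,4^2,5^2,6^3,7^2,8)$, where exponents denote multiplicities.

**(a)** Let $\theta_i$ be a general invariant of weight $d_i$. There are invariants $\eta_a$, of which $c_j$ have weight $j$, such that every flavor invariant is uniquely

$$\sum_{a=1}^{2{,}807{,}936}\eta_a\,p_a(\theta_1,\dots,\theta_{21})\tag{2}$$

with polynomials $p_a$.

**(b)** Every decomposition of this form by homogeneous invariants, of whatever degrees, has at least 2,807,936 terms.

**(c)** There is no such decomposition in which each $\theta_i$ is separately homogeneous in the three mass matrices. In particular, the $\theta_i$ cannot all be single traces, or $CP$-even or $CP$-odd parts of single traces.

Section II sets up the ring, and Sec. III reduces (a) to a dimension inequality. Sections IV and V treat the special configurations that enter this inequality. The theorem is proved in Sec. VI.

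## II. Flavor Symmetries

The mass matrices are $m_E$, $m_\nu$ and the symmetric matrix $M$ [1]. Put

$$X=m_E^\dagger m_E,\quad y=m_\nu,\quad x=m_\nu^\dagger,\quad S=M,\quad T=M^*.$$

We treat these as independent complex $3\times3$ matrices, with $S$ and $T$ symmetric. They form a space $V$ of dimension 39, on which $(g,h)\in GL_3\times GL_3$ acts by

$$(X,x,y,S,T)\to(gXg^{-1},\,gxh^{-1},\,hyg^{-1},\,hSh^T,\,h^{-T}Th^{-1}).$$

$CP$ sends this point to $(X^T,y^T,x^T,T,S)$.

Let $R=\bigoplus R_d$ be the invariant ring, graded by weight, and let $Y$ be its variety. A point of $Y$ is a set of values of all invariants. Its dimension is 21, the number of physical parameters. The *origin* is the point where all invariants of positive weight vanish.

Define

$$P=xy,\qquad N=ST,\qquad A_k=yX^{k-1}x,$$

of weights $1,1,k$. Contracting indices shows that $R$ is generated by $\operatorname{tr}X^k$ and by traces of words in the letters $A_k$ and $SB^TT$, where $B$ is a possibly empty product of the $A_k$. Each trace is a sum over closed index paths.

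At a given point of $V$, let $\mathcal W_d$ be the span of the words of weight $d$. Then $S\,\mathcal W_d^{T}\,T\subset\mathcal W_{d+1}$. For words of weights $d$ and $d'$,

$$\langle w,w'\rangle=\operatorname{tr}(wSw'^TT)$$

is a symmetric pairing whose values are invariants of weight $d+d'+1$. Matrix units are denoted $E_{ij}$.

## III. Invariant Theory

### A. Primary and secondary invariants

Twenty-one homogeneous invariants $\theta_i$ are *primary* if their only common zero in $Y$ is the origin. Equivalently, $R$ is a finite module over $\mathbb C[\theta]$. By the Hochster–Roberts theorem [7], this module is then free. Any homogeneous basis $\eta_a$ of $R/(\theta)$ lifts to a module basis, the *secondary* invariants [8]. Hence

$$H(t)\prod_i(1-t^{\operatorname{wt}\theta_i})=\sum_a t^{\operatorname{wt}\eta_a}.\tag{3}$$

Part (a) therefore amounts to showing that general $\theta_i$ of weights $d_i$ are primary.

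### B. A model

An example of Stanley [9] shows what can go wrong. The group generated by $\operatorname{diag}(-1,-1,1)$ and $\operatorname{diag}(1,1,i)$ has invariants $z_1^2,\ z_1z_2,\ z_2^2,\ z_3^4$. Its Hilbert series is $1/(1-q^2)^3$. Yet there are no three quadratic primary invariants, because every quadratic invariant vanishes on the $z_3$ axis.

### C. A counting criterion

Call an irreducible closed subvariety $Z\subset Y$ a *cone* if it is stable under the scaling that defines the weight. Let $\Gamma=\Gamma(Z)$ be the set of $d>0$ for which $R_d$ does not vanish identically on $Z$. This set is closed under addition. Write $[d]=1$ if $d\in\Gamma$ and $[d]=0$ otherwise, and put

$$m(Z)=3[1]+4[2]+4[3]+2[4]+2[5]+3[6]+2[7]+[8].$$

**Proposition.** Every cone satisfies $\dim Z\le m(Z)$.

This implies (a) by the criterion of Dixmier [10] (see also [11]), whose proof is short. Let $\Theta=\prod_iR_{d_i}$. Stratify $Y$ minus the origin according to which of $R_1,\dots,R_8$ vanish. A component of a stratum is dense in a cone $Z$. At each of its points $p$, the equations $\theta_i(p)=0$ impose $m(Z)$ independent linear conditions on $\Theta$.

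The solutions $(p,\theta)$ therefore form a set of dimension at most $\dim\Theta$. Each $\theta$ that occurs does so with a whole scaling orbit of points $p$. Such $\theta$ thus fill a set of dimension less than $\dim\Theta$.

### D. Dimension estimates

We use three standard consequences of the theorem on fiber dimensions.

1. **Cutting.** Suppose homogeneous invariants $f_1,\dots,f_k$ of positive weight map a cone $Z$ onto a set of dimension $\delta\le k$. Their zero set in $Z$ has a component $Z'$ with $\dim Z\le\delta+\dim Z'$. This $Z'$ is a cone, and $\Gamma(Z')\subset\Gamma(Z)$.
2. **Lifting.** A locally closed subset of $Y$ of dimension $k$ has a preimage in $V$ of dimension at least $k+18$.
3. **Normal forms.** If the general point of $Z$ is represented in a family of matrices, then $\dim Z$ is at most the number of parameters modulo the remaining flavor transformations.

Since $CP$ preserves $\dim Z$ and $\Gamma$, we apply it freely.

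## IV. Pairs of Matrices

The invariants of two $3\times3$ matrices $F,G$ under conjugation are generated by nine traces of length at most three, by $\operatorname{tr}F^2G^2$, and by one trace of length six. The first ten are primary [12]. If these ten vanish, the pair is strictly upper triangular in some basis, and we call it *null*.

Let $\omega$ be a primitive cube root of unity. With indices modulo 3, let $\mathfrak g_d$ be the span of the matrices $e_{j+d}e_j^T$. The trace form pairs $\mathfrak g_d$ with $\mathfrak g_{-d}$.

**Lemma 1.**

(a) If the nine traces vanish, the pair is null or *exceptional*. In the exceptional case, $F$ and $G$ are nilpotent of rank two, $\operatorname{tr}F^2G^2\neq0$, and $\operatorname{tr}[F,G]^3\ne0$. For given $F$, the exceptional $G$ form a three-dimensional family.

(b) If all traces of lengths 1, 2 and 4 vanish, then in some basis one of the following holds:

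- both matrices are upper triangular, with diagonals proportional to $(1,\omega,\omega^2)$;
- the pair is irreducible and lies in $\mathfrak g_1$.

(c) A pair in $\mathfrak g_1$ is irreducible exactly when $F,G$ are linearly independent and some combination of them is invertible. Its words of any length $d\ge2$ then span $\mathfrak g_d$.

*Proof.* (a) If $\operatorname{tr}F^2G^2\ne0$, both matrices have rank two, and we take $F=E_{12}+E_{23}$. The equations linear in $G$ give $G_{31}=0$, $G_{21}=-G_{32}=s$ and $\operatorname{tr}G=0$. Then $\operatorname{tr}F^2G^2=-s^2$, and $[F,G]$ is triangular with diagonal $(s,-2s,s)$. The remaining three equations fix $G_{11}-G_{33}$, $G_{12}-G_{23}$ and $G_{13}$, which leaves three parameters.

(b) The pairs $(F,G)$ and $(\omega F,\omega G)$ have the same invariants, and hence the same irreducible constituents. A constituent fixed by this scaling is $\mathbb Z_3$-graded, with $F,G$ of degree one. It is then either the zero representation of dimension one, or has three nonzero graded pieces. Constituents that are not fixed form an orbit of three one-dimensional ones.

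(c) The conditions are clearly necessary. Let $\ell_j\in\mathbb C^2$ be the pair of entries in column $j$. Under these conditions the $\ell_j$ are nonzero and not all proportional. The three tensors $\ell_{j+1}\otimes\ell_j$ are then independent, so the words of length two span $\mathfrak g_2$. Multiplying by an invertible combination gives the greater lengths, and also irreducibility. ∎

**Lemma 2.**

(a) The pairs $(S,T)$ with $ST$ strictly upper triangular form a set of dimension 6. The pairs $(x,y)$ with $xy$ and $yx$ strictly upper triangular form a set of dimension 9.

(b) For given $N$, the solutions of $ST=N$ have dimension at most 3 if $N$ has distinct eigenvalues or is nilpotent of rank two. They have dimension at most 4 if $N$ is nilpotent of rank one.

*Proof.* (a) This is the conormal count familiar from Steinberg's work [13]. Upper triangular transformations have finitely many orbits on the matrices $S$, and on the matrices $y$. The conditions say that $T$, respectively $x$, annihilates the tangent space of the orbit. Each orbit thus contributes the dimension of the ambient space, 6 or 9.

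(b) If $N$ is diagonal with distinct eigenvalues, the symmetry of $NS$ and $TN$ forces $S$ and $T$ to be diagonal. The nilpotent classes of rank two and one meet the strictly upper triangular matrices in dimensions 3 and 2. Now apply (a). ∎

When $N\neq0$, the scalars $g=h=\lambda$ rescale $S$ and $T$ and fix everything else. They remove one further parameter.

The pairs $(X,P)$ and $(A_1,N)$ share the traces of powers of $P$. Together they have fifteen traces of length at most three:

$$\begin{aligned}&\operatorname{tr}X,\ \operatorname{tr}P,\ \operatorname{tr}N;\\ &\operatorname{tr}X^2,\ \operatorname{tr}XP,\ \operatorname{tr}P^2,\ \operatorname{tr}A_1N,\ \operatorname{tr}N^2;\\ &\operatorname{tr}X^3,\ \operatorname{tr}X^2P,\ \operatorname{tr}XP^2,\ \operatorname{tr}P^3,\ \operatorname{tr}A_1^2N,\ \operatorname{tr}A_1N^2,\ \operatorname{tr}N^3.\end{aligned}\tag{4}$$

**Lemma 3.** Any $k$ of these define a subset of $V$ of codimension $k$, and hence a subset of $Y$ of dimension at most $21-k$.

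*Proof.* By cutting, it suffices to treat $k=15$. If both pairs are null, we choose two flags, then $X$, then $(x,y)$, then $(S,T)$. This gives dimension at most $6+3+9+6=24$.

If $(X,P)$ is exceptional, $P$ determines its flag and $X$ again has three parameters. If $(A_1,N)$ is exceptional, $A_1$ determines its flag and $(S,T)$ again has at most $3+3$ parameters. The bound is always $24=39-15$. ∎

## V. Triangular Configurations

Throughout this section, both pairs are null and $\operatorname{tr}A_2N=0$.

### A. Three types

Now $X$ is nilpotent, so the invariants depend only on $A_1,A_2,A_3,S,T$. All traces of words in the $A_k$ vanish. In some basis, therefore,

$$A_k=\alpha_kE_{12}+\beta_kE_{23}+\gamma_kE_{13},\qquad \alpha_i\beta_j=0\ \text{ for } i+j\ge4.\tag{5}$$

The constraint holds because $A_iA_j=yX^{i-1}PX^{j-1}x$, and any product of three factors $X,P$ vanishes. $CP$ followed by reversal of the basis interchanges $\alpha$ with $\beta$, and $S_{33}$ with $T_{11}$.

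Put

$$\rho_1=\operatorname{tr}A_3N,\qquad \rho_2=\operatorname{tr}A_2N^2,\qquad \rho_3=\operatorname{tr}A_3N^2,$$

of weights 4, 4 and 5.

**Lemma 4.** Up to flavor transformations and $CP$, one of the following holds.

- **Type I.** Eq. (5) holds and $N$ is strictly upper triangular.
- **Type II.** $A_1=E_{12}$, $A_2=E_{23}$, $A_3=\gamma E_{13}$ and $N=\nu E_{31}+\kappa E_{12}$, with $\nu=\operatorname{tr}A_1A_2N\ne0$.
- **Type III.** $A_k=v_kf^T$ with $f^Tv_k=0$, and some $\rho_i$ is nonzero.

*Proof.* If $\alpha=0$ or $\beta=0$, then up to $CP$ we have $A_k=v_kf^T$ with $f^Tv_k=0$. The numbers $f^TN^jv_k$ vanish, except possibly for the three $\rho_i$. If these vanish too, all words in the $A_k$ and $N$ are traceless, which gives type I.

If $\alpha_1\beta_1\ne0$, then $A_1$ preserves only one flag. Since $(A_1,N)$ is null, we again have type I.

In the remaining case, up to $CP$, only $\alpha_1$ and $\beta_2$ are nonzero among the $\alpha_i,\beta_j$. A triangular change of basis gives the $A_k$ of type II. Then $N_{21}=\operatorname{tr}A_1N=0$ and $N_{32}=\operatorname{tr}A_2N=0$. If $N_{31}=0$, we have type I. Otherwise $\operatorname{tr}A_1N^2=N_{23}N_{31}$ gives $N_{23}=0$. Conjugation by $1+cE_{13}$ then brings the nilpotent matrix $N$ to the stated form. ∎

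### B. Normal forms of type I

First suppose $T_{11}=S_{33}=0$. The equations $N_{ij}=0$ for $i\geq j$ leave three cases:

- $S\propto E_{11}$;
- $T\propto E_{33}$;
- $T_{12}=S_{23}=S_{13}T_{13}=S_{22}T_{22}=0$.

Take $h=\operatorname{diag}(t^{p_1},t^{p_2},t^{p_3})$, with $p=(1,-2,-3)$, $(3,2,-1)$, or a suitable choice of $(4\pm1,\pm1,-4)$, respectively. As $t\to0$, all of $A_k,S,T$ tend to zero. The point is therefore the origin.

Up to $CP$, we may now assume $T_{11}\neq0$. An upper triangular $h$ gives $T=E_{11}+T'$, with $T'$ in the lower $2\times2$ block. Since $Ne_1=Se_1=0$, the matrix $S$ also lies in this block, and so $STe_2=0$. There are three possibilities.

- If $T_{22}\ne0$, remove $T_{23}$. Then $Se_2=0$ and $S_{33}T_{33}=0$. Unless $S=0$, $CP$ leads to the case $T'=0$.
- If $T_{22}=0\ne T_{23}$, then $S\propto E_{22}$.
- If $T'=\tau E_{33}$, then $\tau S_{33}=0$. We can arrange $S=\operatorname{diag}(0,\sigma,1)$ with $\tau=0$, or $S=E_{23}+E_{32}$, or $S\propto E_{22}$.

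For $S\propto E_{22}$, no closed path visits the index 3, so we may put $\beta=\gamma=T'=0$.

For $S=\operatorname{diag}(0,\sigma,1)$ and $\alpha=0$, no closed path visits the index 2, so we may put $\beta=0$. When $\beta=0$, any $h$ in the lower block is allowed, and this $S$ becomes $E_{23}+E_{32}$ or $E_{22}$.

For $S=E_{23}+E_{32}$ and $\alpha=0$, there is no closed path.

Apart from the origin, three families remain:

- **o:** $S=E_{22}$, $T=E_{11}$, $A_k=\alpha_kE_{12}$.
- **a:** $S=\operatorname{diag}(0,\sigma,1)$, $T=E_{11}$, with $\alpha\ne0\neq\beta$.
- **b:** $S=E_{23}+E_{32}$, $T=E_{11}+\tau E_{33}$, with $\alpha\ne0$.

In a and b, a diagonal $h$ makes the first nonzero $\alpha_r$ equal to one. In family a, for words in the $A_k$,

$$\langle w,w'\rangle=\sigma w_{12}w'_{12}+w_{13}w'_{13}.$$

In family b,

$$\langle A_k,A_l\rangle=\alpha_k\gamma_l+\alpha_l\gamma_k,\quad \langle A_kA_j,A_l\rangle=\alpha_k\alpha_l\beta_j,\quad \langle A_kN,A_l\rangle=\alpha_k\alpha_l\tau.\tag{6}$$

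A point of family b with $\gamma=\beta=\tau=0$ is the origin.

Write $D=A_1A_2+A_2A_1=\epsilon E_{13}$. Equation (5) splits the families as follows.

| Family | Conditions | Invariants (weights) |
|---|---|---|
| o | | $\langle A_k,A_k\rangle=\alpha_k^2$ (3, 5, 7) |
| a1 | $\alpha_1=1$, $\beta_1\neq0$, $\alpha_3=\beta_3=\alpha_2\beta_2=0$ | $\langle A_1,A_1\rangle=\sigma+\gamma_1^2$ (3); $\langle A_1^2,A_k\rangle=\beta_1\gamma_k$ (4, 5, 6); $\langle A_1^2,A_1^2\rangle=\beta_1^2$ (5); $\langle A_1^2,D\rangle=\beta_1\epsilon$ (6) |
| a2 | $\alpha_r=1$, $\beta_{3-r}=\epsilon\ne0$, $r=1$ or 2; other $\alpha_i,\beta_j$ zero | $\langle A_r,A_r\rangle=\sigma+\gamma_r^2$ ($2r+1$); $\langle D,A_k\rangle=\epsilon\gamma_k$ (5, 6, 7); $\langle D,D\rangle=\epsilon^2$ (7) |
| b1 | $\alpha=(1,\alpha_2,\alpha_3)$, $\beta_3=0$ | $\gamma_k+\alpha_k\gamma_1$ (3, 4, 5); $\beta_1,\beta_2$ (4, 5); $\tau$ (4) |
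| b2 | $\alpha=(0,1,\alpha_3)$, $\beta_2=\beta_3=0$ | $\gamma_k+\alpha_k\gamma_2$ (4, 5, 6); $\beta_1$ (6); $\tau$ (6) |
| b3 | $\alpha=(0,0,1)$, $\beta=0$ | $\gamma_k+\alpha_k\gamma_3$ (5, 6, 7); $\tau$ (8) |

The listed invariants determine all parameters up to finitely many choices, apart from $\alpha_2,\alpha_3$ in b1 and $\alpha_3$ in b2.

### C. Dimensions of type I

Put $m'=2[5]+3[6]+2[7]$. Let $k_4$ be the number of weight-four invariants in the relevant row that do not vanish on $Z$. Then $k_4\le3$. Moreover, $k_4\le2$ if $\langle A_1^2,A_1\rangle$ vanishes on $Z$, and $k_4=0$ if all traces containing $A_1$ do.

**Lemma 5.** Let $Z$ be a cone whose general point is of type I.

(a) If $3\notin\Gamma$, then $\dim Z\le m'+\max(k_4,[8])$.

(b) If $4,5\notin\Gamma$, then $\dim Z\le3$. If $4,7\notin\Gamma$, then $\dim Z\le4$.

*Proof.* Assume that $Z$ is not the origin.

(a) The bound is read off the table, except where there are undetermined $\alpha_i$.

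In b2 with $\alpha_3\ne0$, we have $\beta_1=0$. If $6\in\Gamma$, there are at most $k_4+[5]+3$ parameters. If $6\notin\Gamma$, only $\gamma_1,\gamma_2,\alpha_3$ are free. One of the weight-five invariants $\gamma_2$ and $\alpha_3\gamma_1$ is then nonzero, so $k_4+2\le k_4+m'$.

In b1 we have $\gamma_1=0$, and $\gamma_2,\beta_1,\tau$ contribute at most $k_4$ parameters.

- If $\alpha_3=0$, there remain $\gamma_3$ and at most one of $\alpha_2,\beta_2$. If any of these is nonzero, then $5\in\Gamma$. Indeed, by Eq. (6), $\gamma_3$, $\beta_2$, $\alpha_2\gamma_2$, $\alpha_2\beta_1$ and $\alpha_2\tau$ are invariants of weight five.
- If $\alpha_3\ne0$, then $\beta=0$, and $\gamma_3,\alpha_2,\alpha_3$ remain. For $\gamma_3\ne0$, the invariants $\gamma_3$ and $\alpha_3\gamma_3$ give $5,7\in\Gamma$. For $\gamma_3=0$, one of $\alpha_3\gamma_2$ and $\alpha_3\tau$ gives $6\in\Gamma$.

(b) In a1 we have $5\in\Gamma$. If $7\notin\Gamma$, then $\langle A_3,A_3\rangle=\gamma_3^2=0$, leaving four parameters.

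In a2 we have $7\in\Gamma$. If $5\notin\Gamma$ and $r=1$, then $\langle A_2,A_2\rangle=\gamma_2^2=0$. Three parameters remain for either value of $r$.

The other rows follow by counting, using $\alpha_3\beta_j=\alpha_2\beta_2=0$. ∎

## VI. Lepton Invariants for Three Generations

We now prove the Proposition. If $1\in\Gamma$, then $m=21$. If $1\notin\Gamma$ and $2,3\in\Gamma$, then $m=18$, and Lemma 3 gives the bound. Three cases remain, all with $1\notin\Gamma$.

### A. Weights two and three absent

Here $m=m'+2[4]+[8]$, which equals $m'+3$ if $4\in\Gamma$.

If either pair is exceptional at the general point, then $4,6,8\in\Gamma$. Hence $m\ge6\ge\dim Z$ by Lemma 3. Otherwise Lemma 4 applies, and type I is covered by Lemma 5(a).

**Type II.** Now $4\in\Gamma$. By Lemma 2, $(S,T)$ has at most $2+3$ parameters for $\kappa\ne0$, and $1+4$ for $\kappa=0$. Adding $\gamma$ and removing the scalars gives $\dim Z\le5$. This suffices unless $m'=0$.

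Suppose $m'=0$. Taking products of $A_1,A_2,N$ gives

$$E_{12},E_{31}\in\mathcal W_1,\quad E_{23},E_{32}\in\mathcal W_2,\quad E_{13},E_{21}\in\mathcal W_3,\quad E_{ii}\in\mathcal W_4.$$

The weight of $E_{ij}$ is thus $p_i-p_j$ modulo 4, where $p=(0,3,1)$. The product $S_{jl}T_{ik}=\langle E_{ij},E_{kl}\rangle$ vanishes unless its weight is 4, 8 or 9.

Weight 9 occurs only for $S_{ik}T_{ik}$. For $i\ne k$, this product also equals $\langle E_{ik},E_{ki}\rangle$, of weight 5, and so vanishes. It then vanishes for $i=k$ as well, because $N_{ii}=0$.

It follows that $S$ is supported on one class of $p_j+p_l$ modulo 4, and $T$ on an adjacent class. The classes contain 2, 1, 2, 1 independent entries, in cyclic order. Hence $\dim Z\le1+3-1=3$.

**Type III.** If $\rho_2$ or $\rho_3$ is nonzero, then $f^T,\ f^TN,\ f^TN^2$ form a basis. All three annihilate $v_1$, so $A_1=0$.

Suppose first that $\rho_3$ vanishes on $Z$, so that $4\in\Gamma$. Cut by $\rho_1$ and $\rho_2$. The resulting cone is of type I, since the traces of $A_1A_2N$ and $A_2A_1N$ vanish on $Z$.

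- If $\rho_2$ is nonzero on $Z$, the cut costs at most two dimensions, and $k_4=0$.
- Otherwise it costs one, and $k_4\le2$ because $A_1^2=0$.

In both cases Lemma 5(a) gives $\dim Z\le m'+3$.

Now suppose $\rho_3\ne0$, so that $5\in\Gamma$. In the basis above, $f$ and $N$ are fixed, and the three $\rho_i$ determine $A_2$ and $A_3$. The pair $(S,T)$ adds at most two parameters. Thus

$$\dim Z\le5,\qquad\text{and}\qquad \dim Z\le3\ \text{ if }4\notin\Gamma.\tag{7}$$

The first bound suffices if $4\in\Gamma$.

If $4\notin\Gamma$, then $A_1=A_2=0$. The remaining generators of weight at most six are $\operatorname{tr}N^j$, $\operatorname{tr}A_3N^j$ and $\operatorname{tr}A_3^2$. Only $\rho_3$ is nonzero among them. Cutting by it and applying Lemma 5(a) gives $\dim Z\le1+2[7]+[8]\le m$.

### B. Weight two present and weight three absent

Here $m\ge10$. Ten of the traces (4) vanish. If $\operatorname{tr}P^2$ or $\operatorname{tr}N^2$ also vanishes on $Z$, Lemma 3 gives $\dim Z\le10$. Otherwise we lift the open set where both are nonzero.

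The pair $(x,y)$ has 16 parameters. For each such pair, choose bases in which $x,y$ are diagonal and $P=A_1=\operatorname{diag}(s,-s,0)$. The equations on $X$ in (4) become

$$X_{33}=X_{11}+X_{22}=0,\qquad X_{13}X_{31}=X_{23}X_{32},\qquad X_{12}X_{23}X_{31}+X_{13}X_{32}X_{21}=0.$$

They define a set $\mathcal X$ of dimension five. Its parts with $X_{12}=0$ or $X_{21}=0$ have dimension four. The matrix $N$ lies in the same set, and has distinct eigenvalues. The total so far is $16+5+5+3=29$, which drops to 28 where $N_{21}=0$.

Where $N_{21}\ne0$, we use the further weight-three equation

$$\operatorname{tr}A_2N=\sum_{i,j} y_{ii}X_{ij}x_{jj}N_{ji}=0.$$

Each component of $\mathcal X$ is stable under diagonal conjugation, and the term containing $X_{12}$ has a character shared by no other term. The equation therefore cannot hold on a whole five-dimensional component. The total is again at most 28, so $\dim Z\le10$.

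### C. Weight three present and weight two absent

Here

$$m=7+2[4]+2[5]+2[7]+[8].$$

Note that $4\in\Gamma$ implies $7,8\in\Gamma$, and $5\in\Gamma$ implies $8\in\Gamma$.

Let $\delta$ be the dimension of the image of $Z$ under the seven cubic traces in (4). Cutting and Lemma 3 give

$$\dim Z\le\delta+6.\tag{8}$$

#### 1. Weight four present

Since $m=12+2[5]$, we need only exclude $\dim Z=13$ with $5\notin\Gamma$. In that case $\delta=7$. On a dense open set, $P^3$ is then a nonzero scalar, and $N'=y^{-1}Ny$ is not a combination of $1$ and $P$.

The weight-five invariant $\operatorname{tr}A_2A_1^2N$ is a nonzero multiple of $\operatorname{tr}XN'$. So $X$ obeys three independent linear equations, as well as $\operatorname{tr}X^2=0$. This quadratic form is nondegenerate in nine dimensions, and cannot vanish on a subspace of dimension six. Thus $X$ has at most five parameters.

By Lemma 3, $(x,y,S,T)$ has at most 25 parameters. Lifting gives $\dim Z\le30-18=12$, a contradiction.

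#### 2. Weight four absent

Cut by the seven cubic traces and by $\operatorname{tr}A_2N$. Exceptional pairs and type II are excluded, since they have nonzero invariants of weight four. Lemma 5(b) and Eq. (7) give

$$\dim Z\le\delta+4\ \ \text{if }5\notin\Gamma,\qquad \dim Z\le\delta+5\ \ \text{if }7\notin\Gamma.\tag{9}$$

Both bounds improve by one if $\operatorname{tr}A_2N$ already vanishes on $Z$.

Equations (8) and (9) prove the Proposition except in two situations:

- $\delta\ge6$, and $5$ or $7$ lies in $\Gamma$;
- $\delta\ge4$, and $5,7\notin\Gamma$.

Lemma 1(b) applies to both pairs. Let $\delta_L$ and $\delta_N$ be the dimensions of the images of $Z$ under the four cubic traces of $(X,P)$ and of $(A_1,N)$, respectively. These traces are proportional to the coefficients of $\det(\lambda F+\mu G)$.

Each of $\delta_L,\delta_N$ is at most 2 if its pair is reducible, or contains a matrix of rank at most one. If $\operatorname{tr}P^3$ is nonzero on $Z$, then $\delta\le\delta_L+\delta_N-1$. If it vanishes, each is at most 3, and at most 1 for a reducible pair.

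**The case $\delta\ge6$.** We show that $\dim Z\le10$, and that $\dim Z\le9$ if $5\notin\Gamma$. This settles the first situation.

Here $\delta_L,\delta_N\ge3$. Both pairs are therefore irreducible, and $P,A_1,N$ have rank at least two. One of $x,y$ is invertible. Otherwise both would have rank two, and $P$ would be nilpotent and injective on its own image.

Up to $CP$ we take $y=1$, so that $A_1=P$ and $A_2=XP$. Choose a basis with $P,N\in\mathfrak g_1$. This pair has four parameters modulo diagonal conjugation, or three if $P$ is singular. The pair $(S,T)$ adds at most two.

The weight-four equations give $\operatorname{tr}(XPw)=0$ for $w\in\mathfrak g_2$. Since $P\mathfrak g_2$ and $1$ span $\mathfrak g_0$, the diagonal of $X$ vanishes. The equations $\operatorname{tr}XP=\operatorname{tr}X^2=0$ then leave at most four parameters in $X$. The total is at most 10, or 9 if $P$ is singular.

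If $P$ is invertible and $5\notin\Gamma$, we may also take $w\in\mathfrak g_0$. This forces $X\in\mathfrak g_1$, and the total is again at most 9.

**The case $5,7\notin\Gamma$ with $(A_1,N)$ irreducible.** We show that $\dim Z\le7$.

Choose a basis with $A_1,N\in\mathfrak g_1$. Then $\mathcal W_d\supset\mathfrak g_d$ for $d\ge2$. Weights 4 and 5 make $\mathcal W_2$ orthogonal to $\mathfrak g_2$ and $\mathfrak g_0$. Weights 5 and 7 make $\mathcal W_3$ orthogonal to $\mathfrak g_2$ and $\mathfrak g_1$. Hence

$$\mathcal W_2=\mathfrak g_2,\qquad \mathcal W_3=\mathfrak g_0.\tag{10}$$

Since $X^3=\det X$, we have $A_k\in\mathfrak g_k$ for every $k$. The sequence $(A_k)$ also determines $\det X$, because $A_1\neq0$.

Such sequences have at most six parameters. A realization $A_k=y'X'^{k-1}x'$ of least dimension $n\le3$ is unique up to a unique change of basis [14]. Conjugation by $\operatorname{diag}(1,\omega,\omega^2)$ multiplies $A_k$ by $\omega^k$, so this realization inherits a $\mathbb Z_3$-grading. In it, $X',x'$ have degree one and $y'$ has degree zero. If the graded pieces have dimensions $n_j$, the number of parameters is at most

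$$\sum_j n_jn_{j+1}+2n-\sum_j n_j^2\le2n\le6.$$

We next show that

$$S\,\mathfrak g_d^T\,T\subset\mathfrak g_{d+1}\quad\text{for all }d.\tag{11}$$

For $d=2$, this follows from Eq. (10). For $d=0$, note that $\mathfrak g_0$ is spanned by $1$, $N\mathfrak g_2$ and $\mathfrak g_2N$, and use

$$S(wN)^TT=N(Sw^TT),\qquad S(Nw)^TT=(Sw^TT)N.$$

Write $s_j=Se_j$ and $t_j=Te_j$. These two cases say that $s_jt_{j+2}^T\in\mathfrak g_0$ and $s_jt_j^T\in\mathfrak g_1$. For $d=1$, we must show that each $u_j=s_jt_{j+1}^T$ lies in $\mathfrak g_2$.

By Eq. (10), $SA_1^TT$ and $SN^TT$ lie in $\mathfrak g_2$. This gives two independent linear relations among the $u_j$ modulo $\mathfrak g_2$. Some combination of them has all three coefficients nonzero. If the claim failed, two matrices $u_j,u_{j+1}$ would therefore be nonzero and proportional modulo $\mathfrak g_2$.

The cases already proved would then give $s_{j+1}\propto e_{p+1}$, $t_{j+1}\propto e_p$ and $s_j\propto t_{j+2}\propto e_r$, for some $p,r$. Thus $u_j\propto E_{rp}$ and $u_{j+1}\propto E_{p+1,r}$. These are distinct matrix units outside $\mathfrak g_2$, a contradiction.

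By Eq. (11), $S_{aj}T_{bl}\ne0$ implies $a+j\equiv b+l+1\pmod 3$. Each of $S,T$ is therefore supported on one class of index sums, and has at most two parameters. The diagonal matrices $h$ act with finite stabilizer, since $(A_1,N)$ is irreducible and $S\ne0$. Hence $\dim Z\le6+4-3=7$.

**The case $5,7\notin\Gamma$, $\delta\ge4$, with $(A_1,N)$ reducible.** Here $\delta_L\ge3$, so $(X,P)$ is irreducible. Choose a basis with $X,P\in\mathfrak g_1$.

If $P$ is invertible, take $y=1$. Weights 4 and 5 give $PN\in\mathfrak g_2$, so $N\in\mathfrak g_1$. Lemma 1(c) forces $N=cP$. For $c\ne0$, there are at most $4+1+2=7$ parameters. For $c=0$, we have $\delta\le4$ and $\operatorname{tr}A_2N=0$, so the improved form of Eq. (9) gives 7.

If $P$ is singular, then $\delta_L=3$ and $\delta_N=1$. Thus $P$ has rank two and $N$ is invertible. Weights 5 and 7 put $Q=xN^2y$ in $\mathfrak g_0$, so $Q$ is diagonal.

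In a suitable basis $A_1$ is strictly upper triangular and $N$ is upper triangular. Hence $\operatorname{tr}Q^k=\operatorname{tr}(A_1N^2)^k=0$ for all $k$, and $Q=0$. This requires $\operatorname{rank}x+\operatorname{rank}y\le3$, contradicting $\operatorname{rank}P=2$.

This proves the Proposition, and part (a) of the Theorem. ∎

### D. The least number of secondary invariants

Consider any primary invariants, of weights $d_i'$. By Eq. (3), the number of secondary invariants is $c(1)\prod d'_i/\prod d_i$. The number $n_\ell$ of weights divisible by $\ell$ is at least the order of the pole of $H$ at $\zeta=e^{2\pi i/\ell}$.

Summing the $c_j$ over residue classes gives the following values.

| $\ell$ | $c(\zeta)$ | Pole order |
|---|---|---|
| 2 | $0$, with $c'(-1)=2120$ | 9 |
| 3 | $512$ | 7 |
| 4 | $20+20\zeta$ | 3 |
| 5 | $2+2\zeta^2+6\zeta^3+6\zeta^4$ | 2 |
| 6 | $4\zeta+4\zeta^2$ | 3 |
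| 7 | $4(\zeta^3+\zeta^4+\zeta^5)$ | 2 |
| 8 | $-6-6\zeta-2\zeta^2+2\zeta^3$ | 1 |

Therefore $\prod d_i'$ is a multiple of $\Pi=2^{13}\,3^7\,5^2\,7^2$, whereas $\prod d_i=2\Pi$.

If $\prod d_i'=\Pi$, the number of weights exceeding one is at most

$$n_2+n_3-n_6+n_5+n_7\le9+7-3+2+2=17.$$

There would then be four independent invariants of weight one, but $\dim R_1=3$. Hence $\prod d'_i\ge2\Pi$, which proves (b). ∎

### E. Single traces

Grade invariants by their degrees $(a,b,c)$ in $X$, $y$ and $S$, and suppose the primary invariants are homogeneous in this grading. If only the multidegrees on one ray survive on a cone of dimension $k$, then at least $k$ primary invariants lie on that ray.

Keeping only $X$, only $(x,y)$, or only $(S,T)$ shows that each coordinate axis needs three. We now exhibit thirteen further rays.

A nilpotent Jordan block of $X$ of size $k$ can supply any rank-one $A_k$, with no contribution to the other $A_l$. The following points therefore exist, with unlisted $A_l$ equal to zero.

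1. Take $S=E_{13}+E_{22}+E_{31}$, $T=E_{23}+E_{32}$ and $A_k=E_{j+1,1}$, for $k=1,2,3$ and $j=0,1,2$. Then $\operatorname{tr}A_kN^j=1$. Invariance under $h=\operatorname{diag}(t,1,t^{-1})$ shows that only the ray $(k-1,1,j)$ survives. Eight of these rays are new.
2. Take $S=E_{22}$, $T=E_{11}$ and $A_k=E_{12}$. The single closed path gives the three rays $(2k-2,2,1)$.
3. Take $S=E_{33}$ and $T=E_{11}$, with either $A_1=E_{12}+E_{23}$, or $A_1=E_{12}$ and $A_2=E_{23}$. The single closed path gives the rays $(0,4,1)$ and $(2,4,1)$.

This requires $9+13=22$ primary invariants, one too many, and proves (c). ∎

In particular, the 21 invariants selected in Ref. [5] are algebraically independent, as stated there, but cannot serve as the $\theta_i$ in Eq. (2). A similar absence of multigraded primary invariants was found by Đoković for two $5\times5$ or $6\times6$ matrices [15].

## VII. Conclusions

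Both the numerator and the denominator of the three-generation seesaw Hilbert series count actual invariants, and the resulting decomposition is as small as possible. All relations among the $\theta_i$ and $\eta_a$ follow from expanding the products $\eta_a\eta_b$ in the form (2). The values of the $\theta_i$ fix a point of $Y$ up to at most 2,807,936 choices, even when masses vanish or are degenerate.

To write down the $\theta_i$, take linear combinations of all products of traces of weight $d_i$. The coefficients that fail lie in a proper algebraic subset defined over $\mathbb Q$. General integers therefore work, as does any algebraically independent set of numbers.

We have not exhibited small integer coefficients, listed the secondary invariants individually, or computed their multiplication table. It also remains open whether all 21 primary invariants can be chosen $CP$ even in these degrees.
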